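\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Poi}{\operatorname{Poi}}

\begin{document}

\title{Quantum Kernel Evaluation at the Collective Limit via Static Multiphoton Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong-Ou-Mandel (HOM) interference evaluates a quantum kernel $k$ with very simple hardware, but it is inefficient when $k$ is small. It needs of order $\epsilon^{-4}$ photons to find the overlap $\sqrt{k}$ to within $\epsilon$. Collective measurements need only $\epsilon^{-2}$, but the known ones call for a quantum computer. In this article we show that single photons, a static passive interferometer and photon counting are enough. With $N$ photons per data point, our network determines $k$ with error of order $\sqrt{k(1-k)/N}+1/N$. Up to a constant, no quantum measurement does better at any value of $k$. The network has $O(N)$ ports, uses no feed-forward or auxiliary light, never resolves the temporal modes that carry the data, and works at any uniform transmission above $2-\sqrt2\approx0.59$. It also returns the phases of the Gram matrix, up to gauge. We prove that interference among of order $N$ photons is necessary for this performance, and apply the result to binary classification.

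\medskip
\noindent{\it Keywords}: Quantum Optics, Quantum Kernel Methods, Overlap Estimation
\end{abstract}
\maketitle

\section{Introduction}

Quantum kernel methods encode data in quantum states and learn from the overlaps between them \cite{Havlicek,Schuld}. Each overlap has to be estimated from repeated preparations, so the number of copies consumed is a basic cost of these methods. Bowie, Shrapnel and Kewming \cite{Bowie} proposed to encode feature vectors in the temporal modes of single photons and to read the kernel from the Hong-Ou-Mandel (HOM) dip \cite{HOM}, which realises a swap test \cite{Garcia}. Li \emph{et al.}\ \cite{Li} recently extended this measurement to arbitrary photonic states and ran it on a chip. It reaches additive error $\epsilon$ in the kernel with $O(\epsilon^{-2})$ copies, which is optimal in the worst case \cite{Li,Anshu}. In a large feature space, however, most kernel values are small \cite{Thanasilp}. There the swap test is far from optimal, because its noise does not fall with its signal.

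Two lines of work go beyond the swap test. The first allows arbitrary quantum operations. Fanizza \emph{et al.}\ \cite{Fanizza} showed that the optimal measurement is weak Schur sampling of all the copies. Wang and Zhang \cite{Wang} gave a quantum algorithm that lowers the cost of estimating the modulus of the overlap from $\epsilon^{-4}$ to the optimal $\epsilon^{-2}$, and Ref.~\cite{LiuWang} extends this to the case of one mixed state. The second line stays within linear optics. It includes the comparison of one photon against many \cite{Chabaud}, optimised three-photon experiments \cite{Hoven}, and multiport measurements of multivariate traces, indistinguishability and Gram matrices \cite{Novo,Robbio,Kotowski}. These schemes average over many runs, in each of which at least one of the states being compared is represented by a single photon. To our knowledge, no linear-optical measurement of two unknown single-photon states has been shown to improve on the $\epsilon^{-4}$ scaling.

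Here we give one that reaches $\epsilon^{-2}$. It relies on the fact that detection can establish a phase between independent Fock states \cite{Javanainen,Molmer,Sanders}. That effect has been used with feed-forward to combine photons into larger states \cite{Cable,CableDowling}; see also Ref.~\cite{Motes}. We show that it can order a macroscopic number of single photons in a network that is never reconfigured. The ordered mode is found afterwards by the spectral method of phase retrieval \cite{LuLi,Mondelli}, and is read out with the estimator used for classical shadows \cite{Huang}.

\section{Kernel methods and their photon cost}

We first fix the task. A feature map sends each data point $\vec x_j$ to a unit vector $\ket{\Phi_j}$. For $r$ data points, the Gram matrix and the measurable kernel are
\begin{equation}
G_{ij}=\braket{\Phi_i}{\Phi_j},\qquad k_{ij}=|G_{ij}|^2 .
\end{equation}
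For two points we write $g=|G_{12}|$ and $k=g^2$. The phase of each $\ket{\Phi_j}$ is unobservable, so we measure the error of an estimate $\hat G$ by
\begin{equation}
\Delta=\min_{\theta_1,\dots,\theta_r}\ \max_{i\ne j}
\bigl|\hat G_{ij}-e^{i(\theta_j-\theta_i)}G_{ij}\bigr| .
\end{equation}
A bound on $\Delta$ controls every modulus $|G_{ij}|$ and every invariant product such as $G_{12}G_{23}G_{31}$.

We receive $N$ copies of each state and know nothing else about them. In particular we cannot run an encoder backwards, as the inversion test does \cite{Havlicek}.

In a lossless HOM experiment, a pair of photons gives a coincidence with probability $(1-k)/2$. The estimate of $k$ from $N$ pairs therefore has variance $(1-k^2)/N$, whereas the collective optimum is of order $k(1-k)/N$ \cite{Fanizza}. To resolve a small kernel value, HOM interference needs of order $k^{-2}$ pairs and a collective measurement needs only $k^{-1}$.

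A better few-photon experiment cannot close this gap. Call a measurement \emph{mode blind} if it is unchanged when the same unitary acts on the feature space of every photon. Every interferometer that acts only on paths, followed by photon counting, is mode blind.

\begin{proposition}\label{prop:block}
Suppose a protocol measures separate blocks of photons with mode-blind measurements, chosen adaptively if desired, and that each block holds at most $B$ copies of at least one of the two states. If it distinguishes $g=0$ from $g=\epsilon$ with error probability at most $1/3$, then $N\ge 1/(9B\epsilon^4)$.
\end{proposition}

The proof is in Appendix~\ref{app:rest}. Pairwise HOM tests and the one-against-many scheme \cite{Chabaud} both have $B=1$. To reach $N=O(\epsilon^{-2})$, of order $N$ photons of each kind must take part in one measurement.

\section{Temporal encoding and multiphoton interference}

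We use the encoding of Ref.~\cite{Bowie}, in which the components of a feature vector are the amplitudes of one photon in an orthonormal set of temporal modes. The number of modes plays no role below, and any other internal degree of freedom would serve equally well. Each of the $rN$ photons enters its own port. The network mixes ports, and the detectors count photons without resolving their temporal modes.

Every photon survives with the same probability $\eta>2-\sqrt2$. Such uniform loss commutes with the network, so $\eta$ includes source and detector efficiency. Set $n=\lfloor N/2\rfloor$ and
\begin{equation}\label{eq:pq}
p_c=\frac{1+(1-\eta)^2}{2},\quad q=\frac{\eta-p_c}{3},\quad p=p_c+q .
\end{equation}
The condition $\eta>2-\sqrt2$ is equivalent to $q>0$. The network has three parts.

\emph{Pairing.} The photons of each data point meet in pairs on $n$ balanced beam splitters. Both photons of a pair leave by the same arm. One arm ends on a herald detector and the other is kept. We call a kept arm \emph{live} if its herald is silent. Every other kept arm is certainly empty. All kept arms continue into the network, live or not.

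\emph{Reference.} A fraction $p/\eta$ of each kept arm goes to an interferometer reserved for its data point. This interferometer has $M=\lambda n$ ports, with vacuum at the unused inputs and a detector on every output. The integer $\lambda$ depends only on $\eta$ and is fixed in Lemma~\ref{lem:pca}.

\emph{Comparison.} A fraction $q/\eta$ of each kept arm goes to an interferometer $W$ with $K=rn$ ports, shared by all the data points. Its detectors record counts $\nu_1,\dots,\nu_K$. The remaining light is discarded.

The $r+1$ interferometers are drawn independently from the Haar measure, without reference to the data, and are then held fixed. In all there are $O(N)$ ports and $O(N^2)$ beam splitters \cite{Reck}.

The rest is classical processing. Let $V_j$ consist of the columns of the $j$th reference interferometer that belong to live arms. Keep only the rows whose detectors clicked, and let $u_j$ be a top right singular vector of the resulting matrix. We choose it uniformly among the unit vectors of the top singular space. Pad $u_j$ with zeros to a vector in $\mathbb C^K$, put $w_j=Wu_j$, and compute
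\begin{align}
\hat A_{ij}&=\sum_{l=1}^K\nu_l\bigl[(K+1)\,w_{il}w_{jl}^*-\delta_{ij}\bigr],\label{eq:A}\\
\hat G_{ij}&=\hat A_{ij}\big/\sqrt{\hat A_{ii}\hat A_{jj}} .\label{eq:Ghat}
\end{align}
We project $\hat G_{ij}$ onto the unit disc. We set it to zero if $\hat A_{ii}$ or $\hat A_{jj}$ is not positive, or if some data point has no live arm.

\begin{theorem}\label{thm:main}
For every $r\ge2$ and $2-\sqrt2<\eta\le1$ there is a constant $C$ such that, for all $N$ and all pure states $\ket{\Phi_1},\dots,\ket{\Phi_r}$ in any dimension,
\begin{equation}
\E\,\Delta^2\le C/N .
\end{equation}
The expectation is over the draw of the network, the photon counts and the choice of the $u_j$.
\end{theorem}

The proof is in Appendix~\ref{app:main}, and the mechanism is as follows. Averaged over the network, the photons of data point $j$ behave as if they all occupied one random superposition $x_j$ of the live arms. Each reference click favours the rows of $V_j$ that overlap $x_j$, so the clicked rows form a sample with a spiked covariance. The spike is strong enough to be seen once the clicks outnumber the live arms, which is an instance of the Baik--Ben Arous--P\'ech\'e transition \cite{BBP}. Unpaired photons cannot meet this condition, since they supply at most one click per arm. Pairing supplies about $pn$ clicks for $p_cn$ live arms, and $p>p_c$.

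Above this threshold, the mode $u_j$ holds of order $N$ photons. Two such modes interfere like classical beams, with a fringe of size $N|G_{ij}|$ against noise of size $\sqrt N$. The signal is thus linear in the overlap, while the HOM signal is quadratic. The brightness of each mode is random, but it cancels in Eq.~(\ref{eq:Ghat}).

Placing several copies of the network side by side, together with some ordinary HOM pairs, gives the kernel at any confidence level.

\begin{corollary}\label{cor:kernel}
Let $2-\sqrt2<\eta\le1$, $0<\delta\le1/8$ and $L=\ln(1/\delta)\le N$. A static network with $N$ photons per state gives estimates that satisfy, with probability at least $1-\delta$,
\begin{align}
|\hat g-g|&\le C\sqrt{L/N},\label{eq:g}\\
|\hat k-k|&\le C\Bigl(\sqrt{k(1-k)L/N}+L/N\Bigr),\label{eq:k}
\end{align}
where $C$ depends only on $\eta$. Both bounds are optimal up to the constant among all quantum measurements, even without loss. For Eq.~(\ref{eq:k}) this holds locally at every $k$: there is a $k'$ such that no measurement achieves the bound, with a sufficiently small absolute constant, at both $k$ and $k'$.
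\end{corollary}

The proof is in Appendix~\ref{app:rest}.

\section{Application example: classification with class means}

The classifier of Ref.~\cite{Bowie} represents two classes by normalised mean states $\ket{\mu_P}$ and $\ket{\mu_Q}$. Training drives these apart, and a new point is assigned to the mean with which it has the larger kernel value. Small overlaps matter in both steps.

\subsection{Separating the means}

The squared distance between the means, minimised over their relative phase, is $2-2|\braket{\mu_P}{\mu_Q}|$. Successful training ends near orthogonality, where the HOM signal is least informative. By Proposition~\ref{prop:block}, estimating this distance to within $\epsilon$ in that region takes $\Omega(\epsilon^{-4})$ HOM pairs. By Eq.~(\ref{eq:g}), our network takes $O(\epsilon^{-2})$ photons.

\subsection{Classifying a new point}

Let $g_P$ and $g_Q$ be the moduli of the overlaps of the new point with the two means, and let $k_P$ and $k_Q$ be their squares. The label is the sign of $g_Q-g_P$. Two uses of Corollary~\ref{cor:kernel} find it with failure probability at most $2\delta$ from
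\begin{equation}
N=O\bigl(L/(g_Q-g_P)^2\bigr)
\end{equation}
photons. The two HOM coincidence probabilities differ by $\eta^2(k_Q-k_P)/2$. For kernel values below $1/2$, comparing them takes of order $L/(k_Q-k_P)^2$ pairs, which is more by a factor of order $(g_P+g_Q)^{-2}$. Generic states of $d$ temporal modes have kernel values of order $1/d$. For $k_P=1/d$ and $k_Q=2/d$, the cost falls from order $d^2$ to order $d$.

\subsection{Three-point features}

The invariant $G_{12}G_{23}G_{31}$ contains a phase that pairwise kernels miss. If all three moduli are of order $g$, Theorem~\ref{thm:main} with $r=3$ gives this invariant to fixed relative accuracy from $O(g^{-2})$ photons. The cycle test \cite{Oszmaniec,Novo} has signal $g^3$ and noise of order one per run, so it needs of order $g^{-6}$ runs.

\section{Discussion}

We have shown that the components of a HOM experiment, arranged in a larger static network, evaluate a quantum kernel with the optimal order of precision at every kernel value. For small kernel values the saving in photons over HOM interference is quadratic, and no protocol built from mode-blind blocks of bounded size can match it.

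This is a result about scaling. The constants in our proof are large and have not been optimised, and we claim no advantage at the photon numbers available today. We assumed pure and identical copies of each state, uniform loss, no dark counts, and stable interferometers with known matrices. As with classical shadows, the guarantee is an average over a random choice of measurement. For any fixed distribution of data, Markov's inequality shows that nine networks in ten have average squared error at most $10C/N$.

The transmission $2-\sqrt2$ is sufficient, and we do not know whether some threshold is necessary for static networks. It also remains open whether linear optics can reach the exact constant of Ref.~\cite{Fanizza} with single photons, and how far the result extends to mixed states.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Since $\Delta\le2$, we may assume that $n$ is large. Constants may depend on $r$ and $\eta$.

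The pairs are independent, and each has three possible fates. With probability $1/2$ both photons enter the kept arm, which is then live. With probability $(1-\eta)^2/2$ both enter the herald arm and are lost, leaving a live but empty arm. Otherwise the herald fires and the kept arm is empty. Let $m_j$ be the number of live arms of data point $j$, and let $T_j\le2n$ be the number of photons in them before loss. Then
\begin{equation}\label{eq:means}
\E m_j=p_cn,\qquad \E T_j=n .
\end{equation}
Each of these photons is counted at the reference with probability $p$, counted at the comparison with probability $q$, and otherwise lost, with probability $\zeta=1-p-q>0$.

\subsection{Reduction to coherent light}

Define a \emph{classical model} with the same pairing outcomes, interferometers and estimator. For each $j$, draw a uniform unit vector $x_j$ on the live arms and a uniform phase $\theta_j$, all independently. Reference $j$ receives a coherent state of mean photon number $pT_j$ in the path mode $x_j$. Independently, the comparison receives a coherent state of amplitude $\alpha_j=\sqrt{qT_j}\,e^{i\theta_j}$ in the path mode $x_j$ and temporal mode $\Phi_j$. Given these variables and the interferometers, all counts are independent Poisson variables.

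\begin{lemma}\label{lem:classical}
For every function $F\ge0$,
\[
\E F(\hat G)\le(2/\sqrt\zeta)^r\,\E_{\rm cl}F(\hat G),
\]
where $\E_{\rm cl}$ refers to the classical model.
\end{lemma}

\begin{proof}
Condition on the fate of every pair. Let $W_j$ consist of the columns of $W$ for the live arms of point $j$, and let $R_j$ be a unitary on these arms. The replacement $(V_j,W_j)\to(V_jR_j,W_jR_j)$ preserves the joint law of the network. It changes $u_j$ to $R_j^\dagger u_j$, so it leaves $w_j$ unchanged. The law of $\hat G$ is therefore unaffected if we insert independent Haar-random unitaries $R_j$ in the live arms without informing the estimator.

The $T=T_j$ photons share one temporal mode, so their path state lies in the symmetric subspace of $(\mathbb C^{m_j})^{\otimes T}$. This representation is irreducible, and averaging over $R_j$ turns any state in it into the maximally mixed one \cite{Harrow}. The same mixed state results from placing all $T$ photons in one uniformly random mode $x_j$. We may therefore assume that preparation.

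The lost photons are traced out, and the reference measurement commutes with its total photon number. The splitting can thus be described by a mixture of Fock states in the mode $x_j$, with $t_1$ photons at the reference and $t_2$ at the comparison. Their multinomial weights equal
\[
\Poi_{pT}(t_1)\Poi_{qT}(t_2)\,
\frac{\Poi_{\zeta T}(T-t_1-t_2)}{\Poi_T(T)} ,
\]
where $\Poi_\mu$ is the Poisson distribution of mean $\mu$. This is the usual Poisson comparison for multinomials. For $T\ge1$, Stirling's bound gives $\Poi_T(T)\ge1/(e\sqrt T)$. Fourier inversion gives, for every $t$,
\[
\Poi_\mu(t)\le\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,e^{-\mu(1-\cos\phi)}
\le\sqrt{\frac{\pi}{8\mu}},
\]
using $1-\cos\phi\ge2\phi^2/\pi^2$. The ratio above is therefore at most $e\sqrt{\pi/(8\zeta)}<2/\sqrt\zeta$, and for $T=0$ it is one. A Poisson mixture of Fock states is a phase-averaged coherent state. Multiplying the bounds for the $r$ data points proves the claim.
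\end{proof}

From now on we work in the classical model.

\subsection{The reference finds a bright mode}

\begin{lemma}\label{lem:pca}
There are an integer $\lambda$ and constants $c_0,c>0$, depending only on $\eta$, such that $T_j\ge n/2$ and $|u_j^\dagger x_j|\ge c_0$, except with probability $O(e^{-cn})$.
\end{lemma}

\begin{proof}
We drop the index $j$ and consider a fixed $\lambda>16$. Write $a\simeq b$ if, for each fixed $\delta>0$, the ratio $a/b$ lies within $1\pm\delta$ except with probability exponentially small in $n$. Define $\lesssim$ and $\gtrsim$ in the same way. Equation~(\ref{eq:means}) and Hoeffding's inequality give $T\simeq n$ and $m\simeq p_cn$.

\emph{The clicked rows.} By unitary invariance we may take $x$ to be the first basis vector $e_1$. Generate $V$ by Gram--Schmidt orthonormalisation of the columns of an $M\times m$ matrix $Z$ of independent standard complex Gaussians. If $z$ is the first column of $Z$, then $Vx=z/\|z\|$. Detector $l$ clicks when
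\[
E_l<pT|z_l|^2/\|z\|^2,
\]
where the $E_l$ are independent exponential variables of mean one.

Let $S$ be the set of clicks and $s=|S|$. Write $Z_S=[y,X]$ for the rows of $Z$ in $S$, with $y$ the first column. The set $S$ does not depend on the other columns of $Z$. Given $z$ and $S$, the matrix $X$ therefore still has independent standard Gaussian entries.

We have $pT/\|z\|^2\simeq\kappa:=p/\lambda$. So $S$ lies between the two sets obtained by replacing this ratio with $(1\pm\delta)\kappa$. For those sets, the size and the sum of $|z_l|^2$ are sums of independent subexponential variables. The $|z_l|^2$ are exponential with mean one, and Bernstein's inequality gives
\[
s\simeq M\frac{\kappa}{1+\kappa},\qquad
\|y\|^2\simeq M\Bigl[1-\frac1{(1+\kappa)^2}\Bigr].
\]
Hence $\|y\|^2\simeq\sigma s$ and $m\simeq\gamma s$, where
\begin{equation}
\sigma=\frac{2+\kappa}{1+\kappa},\qquad \gamma=\frac{p_c}{p}(1+\kappa).
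\end{equation}
As $\lambda\to\infty$, we have $\sigma\to2$ and $\gamma\to\gamma_0:=p_c/p<1$. Take $\lambda$ large enough that $\gamma<1$ and $\sigma>1+\sqrt\gamma$.

\emph{Three norm estimates.} We use the bidiagonal reduction of Gaussian matrices \cite{Silverstein,Dumitriu,Bloemendal}. Let $\chi_t$ denote the length of a standard Gaussian vector in $\mathbb C^t$. Alternating left and right reflections reduce an $a\times b$ Gaussian matrix, $a\ge b$, to an upper bidiagonal one. Its diagonal is $\chi_a,\dots,\chi_{a-b+1}$ and its superdiagonal is $\chi_{b-1},\dots,\chi_1$. By Gaussian concentration and a union bound, every $\chi_t$ in the matrices below is within $\delta\sqrt n$ of $\sqrt t$, except with exponentially small probability. Treating the superdiagonal as a perturbation of the diagonal gives
\begin{equation}\label{eq:X}
\|X\|\lesssim\sqrt s\,(1+\sqrt\gamma).
\end{equation}
It also places the singular values of $Z$ between $\sqrt{M-m}-\sqrt m$ and $\sqrt M+\sqrt m$, up to $2\delta\sqrt n$. Since $m\le n$, with the same high probability
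\begin{equation}\label{eq:Z}
\|Z^\dagger Z/M-\mathbb{I}\|\le\varepsilon:=4/\sqrt\lambda .
\end{equation}

The same reduction takes $Z_S$ to a bidiagonal matrix $D$ whose first entry is $\|y\|$. Its other entries are $\chi_{s-1},\chi_{s-2},\dots$ on the diagonal and $\chi_{m-1},\chi_{m-2},\dots$ above it. Any leading block of $DD^\dagger/s$ of fixed size therefore concentrates at the corresponding block of the infinite symmetric tridiagonal matrix $J$ with
\[
J_{11}=\sigma+\gamma,\quad J_{ii}=1+\gamma\ \ (i>1),\quad J_{i,i+1}=\sqrt\gamma .
\]
Let $\rho=\sqrt\gamma/(\sigma-1)<1$. Direct substitution shows that $(1,\rho,\rho^2,\dots)$ is a square-summable eigenvector of $J$, with eigenvalue $\Lambda=\sigma+\gamma+\gamma/(\sigma-1)$. This is the outlier of Ref.~\cite{BBP}. Using longer and longer truncations of the eigenvector as test vectors gives
\begin{equation}\label{eq:ZS}
\|Z_S\|\gtrsim\sqrt{s\Lambda}.
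\end{equation}

\emph{The overlap.} The matrices $V$ and $Z$ have the same column space, so we can write $Vu=Zv/\sqrt M$. Then $\|Zv\|^2=M$, and $\|v\|\le(1-\varepsilon)^{-1/2}$ by Eq.~(\ref{eq:Z}). By the definition of $u$, the vector $v$ maximises $\|Z_Sv\|/\|Zv\|$. It follows that
\[
\frac{\|Z_S\|}{\sqrt{1+\varepsilon}}\le\|Z_Sv\|\le\|y\|\,|v_1|+\frac{\|X\|}{\sqrt{1-\varepsilon}} .
\]
With Eqs.~(\ref{eq:X}) and (\ref{eq:ZS}), this gives
\begin{equation}\label{eq:v1}
|v_1|\gtrsim\frac1{\sqrt\sigma}
\left(\sqrt{\frac{\Lambda}{1+\varepsilon}}-\frac{1+\sqrt\gamma}{\sqrt{1-\varepsilon}}\right)
\end{equation}
whenever the right side is positive. As $\lambda\to\infty$, the right side tends to
\[
2c_0:=\frac{\sqrt{2+2\gamma_0}-1-\sqrt{\gamma_0}}{\sqrt2}.
\]
This is positive, because $2+2\gamma_0-(1+\sqrt{\gamma_0})^2=(1-\sqrt{\gamma_0})^2>0$. Finally,
\[
x^\dagger u=(Vx)^\dagger Vu=\frac{(Z^\dagger Zv)_1}{\|z\|\sqrt M},
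\]
so Eq.~(\ref{eq:Z}) gives $|x^\dagger u|\ge(|v_1|-\varepsilon\|v\|)/\sqrt{1+\varepsilon}$. Fixing a sufficiently large $\lambda$ makes this at least $c_0$.
\end{proof}

\subsection{Noise in the comparison}

Condition on the pairing outcomes, on all $x_j$ and $\theta_j$, and on the reference stage, including the $u_j$. The matrix $W$ is independent of these and remains Haar distributed. Regard each $x_j$ as a vector in $\mathbb C^K$. The mean count at output $l$ is
\[
I_l=\Bigl\|\sum_j\alpha_j(Wx_j)_l\ket{\Phi_j}\Bigr\|^2=(W\Gamma W^\dagger)_{ll},
\]
where $\Gamma=\sum_{ij}\alpha_i^*\alpha_jG_{ij}\,x_jx_i^\dagger$. This matrix is positive semidefinite, with trace $\tau=q\sum_jT_j\le2K$. Different data points occupy disjoint arms, so
\begin{equation}\label{eq:Atrue}
A_{ij}:=u_j^\dagger\Gamma u_i=\beta_i^*\beta_jG_{ij},\qquad
\beta_j=\alpha_j\,u_j^\dagger x_j .
\end{equation}

\begin{lemma}\label{lem:var}
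Under this conditioning, $\E|\hat A_{ij}-A_{ij}|^2=O(K)$, with an absolute constant.
\end{lemma}

\begin{proof}
Put $Q=u_iu_j^\dagger$ and $v_l=W^\dagger e_l$. The $v_l$ form a Haar-random orthonormal basis. For a unit vector $v$, define
\[
I(v)=v^\dagger\Gamma v,\quad o(v)=v^\dagger Qv,\quad h(v)=I(v)o(v).
\]
Then $\hat A_{ij}=\sum_l\nu_lf(v_l)$, where $f=(K+1)o-\tr Q$.

We need two facts about a uniform unit vector $v\in\mathbb C^K$. First,
\begin{equation}\label{eq:second}
\E\,(v^\dagger Yv)(v^\dagger Y'v)=\frac{\tr Y\tr Y'+\tr YY'}{K(K+1)} .
\end{equation}
Second, $\E|a^\dagger v|^{2t}\le t!/K^t$ for a unit vector $a$ and an integer $t\ge1$. By the singular value decomposition and the Cauchy--Schwarz inequality, the second fact implies
\begin{equation}\label{eq:moment}
\|v^\dagger Yv\|_{L^4}\le3\|Y\|_{\rm tr}/K .
\end{equation}
Here $\|Q\|_{\rm tr}=1$, $\|\Gamma\|_{\rm tr}=\tau$, and $\|\Gamma Q\|_{\rm tr},\|Q\Gamma\|_{\rm tr}\le\tau$.

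Since $\sum_lI_l=\tau$, the mean of $\hat A_{ij}$ given $W$ is
\begin{equation}\label{eq:cond}
(K+1)\sum_lh(v_l)-\tau\tr Q .
\end{equation}
By Eq.~(\ref{eq:second}) its average is $\tr\Gamma Q=A_{ij}$. It remains to bound the variance.

The Poisson noise contributes $K\,\E[I|f|^2]\le K\|I\|_{L^2}\|f\|_{L^4}^2=O(\tau)$, by Eq.~(\ref{eq:moment}).

For the fluctuation of Eq.~(\ref{eq:cond}), note that $v_2$ is uniform on the orthogonal complement of $v_1$. Applying Eq.~(\ref{eq:second}) in that complement gives
\[
\E[h(v_2)\,|\,v_1]=\frac{\tau\tr Q+\tr\Gamma Q+\psi(v_1)}{K(K-1)},
\]
where
\[
\psi(v)=2h(v)-\tau o(v)-I(v)\tr Q-v^\dagger(\Gamma Q+Q\Gamma)v .
\]
Equation~(\ref{eq:moment}) gives $\|h\|_{L^2}=O(\tau/K^2)$ and $\|\psi\|_{L^2}=O(\tau/K)$. Summing the $K$ variances and $K(K-1)$ covariances,
\[
\operatorname{Var}\sum_lh(v_l)\le K\|h\|_{L^2}^2+\|h\|_{L^2}\|\psi\|_{L^2}
=O(\tau^2/K^3).
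\]
The total variance of $\hat A_{ij}$ is thus $O(\tau+\tau^2/K)=O(K)$.
\end{proof}

\subsection{Completing the proof}

By Lemma~\ref{lem:pca}, except with probability $O(e^{-cn})$, every $j$ satisfies
\[
A_{jj}=|\beta_j|^2\ge a_0:=qc_0^2n/2 .
\]
This event is determined by the variables on which Lemma~\ref{lem:var} conditions. On it, Eq.~(\ref{eq:Atrue}) shows that $A_{ij}/\sqrt{A_{ii}A_{jj}}$ equals $G_{ij}$ up to the gauge phases $\arg\beta_j$.

Let $\xi=\max_{ij}|\hat A_{ij}-A_{ij}|/a_0$. If $\xi\le1/2$, then $\sqrt{A_{ii}A_{jj}/(\hat A_{ii}\hat A_{jj})}$ is at most $2$ and lies within $2\xi$ of $1$. Hence $\Delta\le4\xi$, as projecting onto the unit disc cannot increase the error. If $\xi>1/2$, then $\Delta\le2<4\xi$. Lemma~\ref{lem:var} now gives
\[
\E_{\rm cl}\Delta^2\le O(r^2K/a_0^2)+O(e^{-cn})=O(1/N).
\]
For fixed $G$, the error $\Delta$ is a function of $\hat G$ alone. Lemma~\ref{lem:classical} therefore transfers this bound to the single-photon experiment. \qed

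\section{Confidence levels and lower bounds}\label{app:rest}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
By enlarging $C$ we may assume that $N/L$ exceeds any fixed constant. Divide half of the photons among $\lceil8\ln(2/\delta)\rceil$ independent copies of the network, with $r=2$. By Theorem~\ref{thm:main} and Markov's inequality, each $|\hat G_{12}|$ is within $O(\sqrt{L/N})$ of $g$ with probability at least $3/4$. By Hoeffding's inequality, their median $\hat g$ satisfies Eq.~(\ref{eq:g}) with probability at least $1-\delta/2$. We may then assume $|\hat g-g|\le0.1$.

Use the other half of the photons in ordinary HOM pairs, with coincidence probability $\eta^2(1-k)/2$. By Bernstein's inequality, the resulting estimate of $k$ has error $O(\sqrt{(1-k)L/N}+L/N)$ with probability at least $1-\delta/2$. Report this estimate if $\hat g>0.7$, in which case $k\ge0.36$. Otherwise $1-k\ge0.36$, and we report $\hat g^2$, whose error is at most $2g|\hat g-g|+|\hat g-g|^2$. Equation~(\ref{eq:k}) follows in both cases.

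For optimality we use the standard two-state argument \cite{Helstrom,Anshu}. Write $g=\cos\vartheta$, and let $\vartheta_0=\min(\vartheta,\pi/2-\vartheta)$. Rotate $\ket{\Phi_2}$ in the plane of the two states by $t=\sqrt{L/(8N)}$, in the direction that moves $\vartheta$ towards $\pi/4$. The two $N$-copy inputs have squared overlap $\cos^{2N}t\ge e^{-2Nt^2}=\delta^{1/4}$. By Helstrom's bound, any measurement confuses them with average probability at least $\delta^{1/4}/4>\delta$. Their kernel values differ by
\[
|k-k'|=\sin t\,\sin(2\vartheta_0+t)\ge c\,t(\vartheta_0+t),
\]
with $c>0$ absolute. At both values, the right side of Eq.~(\ref{eq:k}) is at most an absolute multiple of $C\,t(\vartheta_0+t)$. For small $C$, an estimator obeying Eq.~(\ref{eq:k}) at both would distinguish the inputs with error at most $\delta$, which is impossible. Taking $g=0$ and $g'=\sin t$ proves the same for Eq.~(\ref{eq:g}).
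\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Take $\ket{\Phi_1}=\ket0$ and $\ket{\Phi_2}=g\ket0+\sqrt{1-g^2}\ket1$. Consider a block with $a$ copies of the first state and $b$ of the second. By Schur--Weyl duality, each element $E$ of a mode-blind measurement, restricted to this two-dimensional feature space, is a linear combination of permutations of the photons.

A permutation $\pi$ that moves $j$ photons from the first group to the second has expectation $k^j$. Let $\ket o=\ket0^{\otimes a}\ket1^{\otimes b}$. Then $\pi\ket o$ is a string obtained from $o$ by exchanging $j$ zeros with $j$ ones. Define $\ket\chi$ as the sum of all strings with $b$ ones, each weighted by $k^j$, with $j$ its number of exchanges. Then $\bra\chi\pi\ket o=k^j$. By linearity the outcome probabilities are
\[
P_k(E)=\bra\chi E\ket o,\qquad P_0(E)=\bra oE\ket o .
\]
Since $E\ge0$, the Cauchy--Schwarz inequality gives $P_k(E)^2\le P_0(E)\bra\chi E\ket\chi$. Therefore
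\[
\sum_E\frac{P_k(E)^2}{P_0(E)}\le\braket\chi\chi
=\sum_j\binom aj\binom bjk^{2j}\le e^{abk^2}.
\]
By Jensen's inequality, the relative entropy of $P_k$ from $P_0$ is at most $abk^2\le B(a+b)k^2$. The chain rule bounds the relative entropy of the whole record by $2NBk^2$, also for adaptive protocols. Error probability at most $1/3$ requires total variation distance at least $1/3$, so Pinsker's inequality gives $2NBk^2\ge2/9$. Setting $k=\epsilon^2$ completes the proof.
\end{proof}

\end{document}
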